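# Wild Automorphisms of Free Nonassociative Rings in Every Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field, every automorphism of a finitely generated free nonassociative algebra is tame. We prove that this fails over every integral domain which is not a field, in every rank $n\ge 3$. The same holds for free commutative and free anticommutative nonassociative algebras, for free pre-Lie algebras in characteristic zero, and for free Lie algebras of rank four in odd characteristic. In all these cases the tame automorphisms, even together with all automorphisms of degree below a given bound, generate a proper subgroup. The invariant is a crossed homomorphism on the automorphism group over the fraction field. It comes from the fact that the proper free factors of a free algebra need not span it.

## Introduction

An automorphism of a free algebra is *tame* if it is a product of linear automorphisms and elementary ones, which add to one generator a polynomial in the others. Otherwise it is *wild*. Cohn [C] proved that a free Lie algebra of finite rank over a field has only tame automorphisms. Lewin [Le] extended this to the Nielsen–Schreier varieties, that is, to the varieties in which subalgebras of free algebras are free. These include the variety of all algebras [Ku], those of commutative and of anticommutative algebras [Sh2], that of Lie algebras [Sh1] [W], and, in characteristic zero, that of pre-Lie algebras [DU]. Umirbaev [U] found defining relations for the automorphism groups in all these cases.

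The tame generators problem asks what happens when the field is replaced by a ring such as $\mathbb Z$ or $K[t]$. Alimbaev and Umirbaev [AU] carried Nagata's automorphism [N] over to free nonassociative algebras of rank two. Alimbaev, Nauryzbaev and Umirbaev [ANU] constructed wild automorphisms of free Lie algebras and free anticommutative algebras of rank three over Euclidean domains. Their proof rests on a decomposition of the tame group as an amalgamated product, which is special to that rank. Higher ranks cannot be reached by adding variables, because such examples then become tame by an argument of Smith [Sm]. As far as we know, it has remained open for each of the varieties above whether wild automorphisms exist in any rank $n\geq 4$.

In this paper we settle the problem in the following cases.

- **(A)** All algebras, commutative algebras or anticommutative algebras, in any characteristic, with $n\ge3$.
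- **(B)** Pre-Lie algebras in characteristic zero, with $n\ge 3$.
- **(C)** Lie algebras in odd prime characteristic, with $n=4$.

Let $R$ be an integral domain and $r\in R$ a non-zero non-unit. We prove that for suitable $u$ the automorphism
$$
x_1\mapsto x_1-x_2U,\qquad x_n\mapsto x_n+rU,\qquad U=u(rx_1+x_2x_n,\;x_2,\dots,x_{n-1}),
$$
fixing the other generators, is wild. Given $d$, we can choose $u$ so that it lies outside the group generated by the tame automorphisms and all automorphisms of degree at most $d$ (Theorem 5.2). In case (C) one may take $u=[(\operatorname{ad}x_1)^{p-2}x_2,\,x_3]$ to obtain a wild automorphism in characteristic $p$.

Moreover, the group of automorphisms with trivial linear part maps onto a free product of infinitely many non-trivial groups by a homomorphism killing its tame elements (Theorem 6.1). Over a field we find that the automorphism group is not generated in bounded degree (Corollary 4.2). This contrasts with Derksen's theorem for the tame group of a polynomial ring, for which see [E], §5.2.

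The main point is that the proper free factors of the free algebra of rank $n-1$ span a proper subspace. In cases (A) and (B) this subspace is exponentially small (Theorem 2.4). We prove it by expanding automorphisms into homogeneous components and counting the operators so obtained. In case (C) we use an explicit linear form (Theorem 3.1). The class of $u$ modulo this subspace is an additive invariant of the elementary automorphism $x_n\mapsto x_n+u$. We extend it to a crossed homomorphism on the whole automorphism group (Theorem 4.1). The strategy of deriving free product quotients from a presentation is known from the study of Cremona groups [BLZ].

We do not decide the problem for free Lie algebras of rank at least five, nor for those of rank four over $\mathbb Z$.

*Contents.*

Introduction.
§1. Free Algebras and Their Automorphisms.
§2. The Span of the Free Factors.
§3. Free Lie Algebras of Rank Three.
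§4. A Crossed Homomorphism.
§5. Wild Automorphisms.
§6. Free Product Quotients.

## 1. Free Algebras and Their Automorphisms

In this section we state the two known theorems on which we rely, and introduce the linear forms to be constructed in §§2 and 3.

Algebras have no unit, and anticommutativity means $x^2=0$. Fix one of the varieties in (A), (B), (C), and a field $K$ of a characteristic allowed there. We denote by $A(n)=\bigoplus_{j\ge1}A(n)_j$ the free $K$-algebra on $x_1,\dots,x_n$, graded by degree, and regard $A(n-1)$ as a subalgebra of it.

Automorphisms are composed as maps. The degree of an automorphism $\alpha$ is $\max_i\deg\alpha(x_i)$. We call $\alpha$ an *IA-automorphism* if its linear part is the identity. For $a\in K^\times$ and $f\in A(n)$ not involving $x_i$, the *elementary automorphism* $\sigma(i,a,f)$ sends $x_i$ to $ax_i+f$ and fixes the other generators.

The next two theorems hold in every homogeneous Nielsen–Schreier variety, and so in ours.

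**Theorem 1.1** (Cohn [C], Lewin [Le]; see also [U]). *If $\alpha\in\operatorname{Aut}A(n)$ is not linear, then the top homogeneous component of some $\alpha(x_i)$ belongs to the subalgebra generated by those of the $\alpha(x_j)$, $j\ne i$.*

A polynomial $f$ expressing this dependence can be chosen of degree at most $\deg\alpha(x_i)$, in such a way that replacing $\alpha$ by $\alpha\,\sigma(i,1,-f)$ lowers $\deg\alpha(x_i)$. By induction we obtain the following.

**Corollary 1.2.** *An automorphism of $A(n)$ of degree at most $d$ is a product of elementary automorphisms of degree at most $d$.*

The transposition of $x_k$ and $x_l$ is the product
$$
(kl):=\sigma(l,-1,x_k)\,\sigma(k,1,-x_l)\,\sigma(l,1,x_k).
$$

**Theorem 1.3** (Umirbaev [U]). *The group $\operatorname{Aut}A(n)$ is presented by the elementary automorphisms and the relations*
$$
\sigma(i,a,f)\,\sigma(i,b,g)=\sigma(i,ab,bf+g),\tag{1.1}
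$$
$$
\sigma(i,a,f)^{-1}\,\sigma(j,b,g)\,\sigma(i,a,f)=\sigma\bigl(j,b,\sigma(i,a,f)^{-1}(g)\bigr),\tag{1.2}
$$
$$
(kl)\,\sigma(i,a,f)\,(kl)^{-1}=\sigma\bigl(i',a,(kl)(f)\bigr).\tag{1.3}
$$
*In (1.2) we have $i\ne j$, and $f$ involves neither $x_i$ nor $x_j$. In (1.3) we have $x_{i'}=(kl)(x_i)$.*

**Definition 1.4.** Let $m\ge2$ and $k\ge3$. A non-zero linear form $\varphi:A(m)\to K$ is a *witness of degree $k$* if

1. $\varphi$ vanishes on $A(m)_j$ for $j\ne k$, and
2. $\varphi(\alpha(v))=0$ for every $\alpha\in\operatorname{Aut}A(m)$, whenever $v\in A(m-1)$ or $\deg v<k$.

A witness satisfies
$$
\varphi\circ\alpha=\varphi\qquad\text{for every IA-automorphism }\alpha.\tag{1.4}
$$
Indeed, let $v$ be homogeneous. If $\deg v<k$, both sides vanish on $v$. If $\deg v\ge k$, then $\alpha(v)-v$ has no component of degree $k$.

## 2. The Span of the Free Factors

In this section we construct witnesses in cases (A) and (B). The Hilbert series of these free algebras converge at their radius of convergence. On the other hand, that of an infinite-dimensional finitely generated graded associative algebra diverges there [An]. A variant of the latter fact shows that the automorphisms generate a small algebra of operators.

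Fix $m\ge2$. We write $A=A(m)$, $A'=A(m-1)$ and
$$
F(t)=\sum a_jt^j,\quad a_j=\dim A_j,\qquad\qquad F_0(t)=\sum b_jt^j,\quad b_j=\dim A'_j .
$$
Let $\rho$ be the radius of convergence of $F$. We call a graded vector space *small* if its Hilbert series has radius of convergence greater than $\rho$. Thus $A$ itself is not small.

**Lemma 2.1.** *We have $0<\rho<1$ and $F(\rho)<\infty$, and $A'$ is small.*

*Proof.* For the variety of all algebras, $F=mt+F^2$. Hence $\rho=1/(4m)$ and $F(\rho)=1/2$, while $F_0$ has radius $1/(4m-4)$.

For commutative and anticommutative algebras, multiplication identifies the symmetric, respectively exterior, square of $A$ with $\bigoplus_{j\geq2}A_j$. The free pre-Lie algebra has a basis of rooted trees whose vertices are labelled by the generators [CL] [DL]. Therefore
$$
F(t)=mt+\tfrac12\bigl(F(t)^2\pm F(t^2)\bigr),\qquad\text{respectively}\qquad F(t)=mt\,\exp\Bigl(\sum_{i\ge1}\frac{F(t^i)}{i}\Bigr).\tag{2.1}
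$$
These algebras are infinite-dimensional quotients of the free nonassociative algebra, so $1/(4m)\le\rho\le1$. For $\rho/2\le t<\rho$, equation (2.1) gives
$$
F(t)\ge\tfrac12\bigl(F(t)^2-F(t)\bigr),\qquad\text{respectively}\qquad F(t)\ge\tfrac12m\rho\,e^{F(t)}.
$$
Either inequality bounds $F(t)$. Hence $F(\rho)<\infty$, and this forces $\rho<1$.

The part of $A$ which is linear in $x_m$ has Hilbert series at least $t\sum_{j\ge0}F_0(t)^j$, coefficient by coefficient. In the first case this follows by multiplying $x_m$ successively by $j$ basis elements of $A'$. In the second, consider the trees in which $x_m$ labels a single vertex, which is a leaf. Deleting the edges between that leaf and the root leaves the leaf and an arbitrary sequence of trees labelled by $x_1,\dots,x_{m-1}$. Since $F(\rho)<\infty$, we obtain $F_0(\rho)<1$.

Suppose that $F_0$ has radius exactly $\rho$. Equation (2.1) for $F_0$ reads $\Phi(F_0(t))=\Psi(t)$, where $\Phi(y)=y-y^2/2$, respectively $\Phi(y)=ye^{-y}$, and $\Psi$ is holomorphic for $|t|<\sqrt\rho$. As $\Phi'(F_0(\rho))\ne0$, the function $F_0$ extends holomorphically to a neighbourhood of $\rho$. This contradicts Pringsheim's theorem. ∎

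**Lemma 2.2.** *Let $\mathcal E=K\oplus\mathcal E_1\oplus\mathcal E_2\oplus\cdots$ be a graded associative algebra generated by a small graded subspace $E$ of positive degree. If the Hilbert series of $\mathcal E$ converges at $\rho$, then $\mathcal E$ is small.*

*Proof.* Put $h_j=\dim\mathcal E_j$ and $e_i=\dim E_i$. For $N\ge1$ consider
$$
q_N(t)=\sum_{j<N\le i+j}h_je_i\,t^{i+j}.
$$
The number $q_N(\rho)$ is bounded by a tail of the convergent double series $\sum h_je_i\rho^{i+j}$. So we may fix $N$ with $q_N(\rho)<1$. Only finitely many $j$ occur in $q_N$, and $E$ is small. Hence $q_N$ converges beyond $\rho$, and $q_N(t)<1$ for some $t>\rho$.

A product of homogeneous generators of total degree $k\ge N$ has a shortest initial segment of degree at least $N$. Therefore
$$
\mathcal E_k=\sum_{j<N\le i+j\le k}\mathcal E_j\,E_i\,\mathcal E_{k-i-j}.
$$
The partial sums $H_M=\sum_{k\le M}h_kt^k$ thus satisfy $H_M\le H_{N-1}+q_N(t)H_M$. They are bounded, which proves the lemma. ∎

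Every IA-automorphism $\alpha$ of $A$ has an expansion $\alpha=1+\alpha_1+\alpha_2+\cdots$, where the linear operator $\alpha_k$ raises degrees by $k$. For $k\geq1$, let $E_k$ be the span of the operators
$$
\bigl(g\,\sigma(m,1,f)\,g^{-1}\bigr)_k,\qquad g\in GL_m(K),\quad f\in\bigoplus_{j\ge2}A'_j .
$$
Let $\mathcal E\subset\operatorname{End}_K(A)$ be the unital algebra generated by $E=\bigoplus E_k$.

**Proposition 2.3.** *The algebra $\mathcal E$ is small.*

*Proof.* First we show that its Hilbert series converges at $\rho$. Let $\Lambda$ be a commutative $K$-algebra. Consider the continuous $\Lambda$-algebra endomorphisms $\theta$ of $\prod_j(A_j\otimes\Lambda)$ whose linear part is the identity. As for the completed tensor algebra in [Ka], §1, such an endomorphism is determined by the higher coefficients of the $\theta(x_i)$, and these are arbitrary. We call them the coordinates of $\theta$, and give weight $j$ to the $ma_{j+1}$ coordinates in degree $j+1$.

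Expanding the image of a monomial, we find
$$
\theta_k=\sum_\mu\mu(\theta)\,D_\mu .\tag{2.2}
$$
Here $\mu$ runs over the monomials of weight $k$ in the coordinates, and $D_\mu\in\operatorname{End}_K(A)$ is independent of $\Lambda$ and $\theta$. Let $\mathcal D_k$ be the span of these $D_\mu$.

Apply (2.2) to a product $\theta\theta'$, where the coordinates of $\theta$ and $\theta'$ are independent indeterminates. Comparing coefficients gives $\mathcal D_i\mathcal D_j\subset\mathcal D_{i+j}$. Since $E_k\subset\mathcal D_k$, it follows that $\mathcal E_k\subset\mathcal D_k$. By Lemma 2.1,
$$
\sum_k(\dim\mathcal E_k)\rho^k\le\prod_{j\ge1}(1-\rho^j)^{-ma_{j+1}}<\infty .
$$

Next we show that $E$ is small. The automorphism $g\,\sigma(m,1,f)\,g^{-1}$ sends $x_i$ to $x_i+(g^{-1})_{mi}\,g(f)$. Each of its coordinates of weight $j$ is linear in the $b_{j+1}$ coefficients of $f$ in degree $j+1$. It is also a polynomial of degree $j+2\le3j$ in the $2m^2$ entries of $g$ and $g^{-1}$. Substituting in (2.2) and counting monomials, we obtain
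$$
\dim E_k\le(3k+1)^{2m^2}p_k,\qquad\text{where}\quad\sum p_kt^k=\prod_{j\ge1}(1-t^j)^{-b_{j+1}} .
$$
The last product converges beyond $\rho$ by Lemma 2.1. So $E$ is small, and Lemma 2.2 applies. ∎

**Theorem 2.4.** *For every $d$ there is a small graded subspace of $A$ which is invariant under $\operatorname{Aut}A$ and contains $A'$ and all elements of degree at most $d$. Consequently $A$ has witnesses of arbitrarily large degree.*

*Proof.* We may assume $d\ge2$. Put
$$
B=\sum_{g\in GL_m(K)}g(A')+\sum_{j\le d}A_j .
$$
The action of $g$ on $A_j$ is polynomial of degree $j$ in the entries of $g$. Hence $\dim B_j\le(j+1)^{m^2}b_j$ for $j>d$, and $B$ is small. By Proposition 2.3 the graded subspace $\mathcal EB$ is small too.

The subspace $\mathcal EB$ is invariant under $GL_m(K)$, which preserves $B$ and normalizes $\mathcal E$. It is invariant under $\sigma(m,1,f)$ for $f\in\bigoplus_{j\ge2}A'_j$, because all components of that automorphism lie in $\mathcal E$. These automorphisms generate $\operatorname{Aut}A$ by Corollary 1.2. This proves the first assertion.

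Since $A$ is not small, there is a least $k$ with $(\mathcal EB)_k\ne A_k$, and $k>d$. Choose a non-zero linear form on $A_k$ vanishing on $(\mathcal EB)_k$, and extend it by zero to the other degrees. It vanishes on $\mathcal EB$, an invariant subspace containing $A'$ and all elements of degree less than $k$. Hence it is a witness. ∎

## 3. Free Lie Algebras of Rank Three

The Hilbert series of a free Lie algebra diverges at its radius of convergence, so the argument of §2 does not apply to it. In this section we construct witnesses in rank three directly.

Let $K$ have odd characteristic $p$, and let $L=A(3)$ be the free Lie algebra. Fix $k\ge3$ such that $2^{k-1}=1$ in $K$. There are infinitely many such $k$, and $k=p$ is one of them. Let $\mathfrak h$ be the Lie algebra with basis $h,y,z,e$ and brackets
$$
[h,y]=y,\quad[h,z]=z,\quad[h,e]=2e,\quad[y,z]=e,\quad[y,e]=[z,e]=0 .
$$
We define a homomorphism
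$$
\operatorname{ev}:L\to\mathfrak h\otimes K[s],\qquad x_1\mapsto sh,\quad x_2\mapsto sy,\quad x_3\mapsto sz,
$$
and let $\varphi(v)$ be the coefficient of $s^ke$ in $\operatorname{ev}(v)$.

**Theorem 3.1.** *The form $\varphi$ is a witness of degree $k$, and*
$$
\varphi\bigl([(\operatorname{ad}x_1)^{k-2}x_2,\,x_3]\bigr)=1 .
$$

*Proof.* The formula is immediate, and so is condition (1) of Definition 1.4. For $q\in K[s]$ we put
$$
q^*(s)=\tfrac12q(2s)-q(s).
$$
The coefficient of $s^k$ in $q^*$ is zero, and
$$
(sq)^*=s(2q^*+q).\tag{3.1}
$$

For $\alpha\in\operatorname{Aut}L$ we write
$$
X_i=\operatorname{ev}(\alpha(x_i))=s\lambda_ih+w_i+\gamma_ie,
$$
where $\lambda_i\in K$, $w_i\in sK[s]y+sK[s]z$ and $\gamma_i\in K[s]$. Define $\nu_{ij}\in K[s]$ by $[w_i,w_j]=s\nu_{ij}e$, and put
$$
\mu_{ij}=\lambda_i\gamma_j-\lambda_j\gamma_i,\qquad v_{ij}=\lambda_iw_j-\lambda_jw_i,\qquad\Delta_{lij}=\lambda_l\nu_{ij}+\lambda_i\nu_{jl}+\lambda_j\nu_{li}.
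$$
All these expressions are alternating in their indices, and
$$
[w_l,v_{ij}]=s(\lambda_l\nu_{ij}-\Delta_{lij})\,e.\tag{3.2}
$$
We call $\alpha$ *balanced* if, for all $i$ and $j$,
$$
\mu_{ij}=\nu_{ij}^*,\qquad\Delta_{123}\in Ks,\qquad\varphi(\alpha(x_i))=0.\tag{3.3}
$$

Suppose that $\alpha$ is balanced, and set $Z_{ij}(q)=q\,v_{ij}+(q\nu_{ij})^*e$. From (3.1) and (3.3) we have
$$
[X_i,X_j]=s\,v_{ij}+s(2\mu_{ij}+\nu_{ij})\,e=Z_{ij}(s).
$$
From (3.1) and (3.2) we have
$$
[X_l,Z_{ij}(q)]=\lambda_lZ_{ij}(sq)-sq\,\Delta_{lij}\,e .
$$
Also $[X_l,s^je]=2\lambda_ls^{j+1}e$. Induction on the length of a bracket now gives two statements.

- (a) If $v\in A(2)$ has no linear term, then $\operatorname{ev}(\alpha(v))=Z_{12}(q)$ for some $q\in K[s]$.
- (b) If $v\in L_j$ with $j\ge2$, then $\operatorname{ev}(\alpha(v))$ is a $K$-linear combination of $s^je$ and the elements $Z_{il}(s^{j-1})$.

No $Z_{il}(q)$ contains the term $s^ke$. Together with the last condition in (3.3), this shows that condition (2) of Definition 1.4 holds for every balanced $\alpha$.

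It remains to prove that all automorphisms are balanced. For the identity we have $\lambda=(1,0,0)$, $\gamma_i=0$, $\nu_{12}=\nu_{13}=0$ and $\nu_{23}=s$. Since $s^*=0$, it is balanced.

Let $\alpha$ be balanced. The expressions in (3.3) are multilinear over $K$ in the $X_i$, so $\alpha g$ is balanced for every $g\in GL_3(K)$. Now let $v\in A(2)$ have no linear term. By (a), passing from $\alpha$ to $\alpha\,\sigma(3,1,v)$ adds some $Z_{12}(q)$ to $X_3$. For $l=1,2$, this adds $\lambda_lq\nu_{12}$ to $\nu_{l3}$ by (3.2), and it adds $\lambda_l(q\nu_{12})^*$ to $\mu_{l3}$. It leaves $\mu_{12}$, $\nu_{12}$, $\Delta_{123}$ and the coefficients of $s^ke$ unchanged. Hence $\alpha\,\sigma(3,1,v)$ is balanced. Corollary 1.2 completes the proof. ∎

## 4. A Crossed Homomorphism

From now on we are in one of the cases (A), (B), (C). By Theorems 2.4 and 3.1, the algebra $C=A(n-1)$ has witnesses of arbitrarily large degree. In this section we attach to each of them a crossed homomorphism on $G=\operatorname{Aut}A(n)$.

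Fix a witness $\varphi$ of degree $k$ on $C$, and put
$$
S=\{v\in C;\ \varphi(\alpha(v))=0\text{ for all }\alpha\in\operatorname{Aut}C\},\qquad Q=C/S .
$$
The subspace $S$ is invariant under $\operatorname{Aut}C$. It contains every element of degree less than $k$, and every element not involving some one of $x_1,\dots,x_{n-1}$. We write $[v]$ for the class of $v$ in $Q$. The form $\varphi$ descends to $Q$, so $Q\neq0$.

Consider the subgroup
$$
P=\{\psi\in G;\ \psi(C)=C,\ \psi(x_n)\in a_\psi x_n+C\text{ for some }a_\psi\in K^\times\}.
$$
It acts on $Q$ by $\psi\cdot[v]=a_\psi^{-1}[\psi(v)]$. The induced module decomposes as
$$
K[G]\otimes_{K[P]}Q=\bigoplus_{gP\in G/P}Q_{gP},\qquad Q_{gP}=g\otimes Q .
$$
Let $N$ be the *free product* of the additive groups $Q_{gP}$. The group $G$ acts on $N$ and permutes the factors. A *crossed homomorphism* is a map $c:G\to N$ such that $c(\alpha\beta)=c(\alpha)\cdot\alpha(c(\beta))$.

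**Theorem 4.1.** *There is a crossed homomorphism $c:G\to N$ such that*
$$
c(\sigma(i,a,f))=\pi\otimes a^{-1}[\pi^{-1}(f)]\ \in Q_{\pi P},\tag{4.1}
$$
*where $\pi$ is any permutation of the generators with $\pi(x_n)=x_i$. We have $c(\alpha)=1$ whenever $\deg\alpha<k$.*

*Proof.* A permutation fixing $x_n$ belongs to $P$, so (4.1) is independent of the choice of $\pi$. By Theorem 1.3 it suffices to check that the pairs $\hat\sigma=(c(\sigma),\sigma)\in N\rtimes G$ satisfy (1.1), (1.2) and (1.3). Note that (4.1) is trivial if $\deg f<k$, or if $f$ omits a generator other than $x_i$.

For (1.1), the automorphism $\pi^{-1}\sigma(i,a,f)\pi$ lies in $P$ and acts on $Q$ by the scalar $a^{-1}$. So the relation takes place in the single factor $Q_{\pi P}$. There it reads
$$
a^{-1}[\pi^{-1}f]+a^{-1}b^{-1}[\pi^{-1}g]=(ab)^{-1}[\pi^{-1}(bf+g)],
$$
which is true.

For (1.2), write $\sigma=\sigma(i,a,f)$ and $\tau=\sigma(j,b,g)$. Since $f$ omits $x_j$, we have $c(\sigma)=1$. The first component of $\hat\sigma^{-1}\hat\tau\hat\sigma$ is therefore $\sigma^{-1}(c(\tau))$. Choose $\pi$ with $\pi(x_n)=x_j$. Then $\pi^{-1}\sigma^{-1}\pi$ lies in $P$ and fixes $x_n$. Hence
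$$
\sigma^{-1}(c(\tau))=\sigma^{-1}\pi\otimes b^{-1}[\pi^{-1}g]=\pi\otimes b^{-1}[\pi^{-1}\sigma^{-1}g]=c\bigl(\sigma(j,b,\sigma^{-1}g)\bigr).
$$

For (1.3), the three factors of $(kl)$ are linear, so their lifts multiply to $(1,(kl))$. The relation follows from
$$
(kl)\bigl(\pi\otimes a^{-1}[\pi^{-1}f]\bigr)=\pi'\otimes a^{-1}[\pi'^{-1}(kl)f],\qquad\pi'=(kl)\pi .
$$

This proves the existence of $c$. The set $\{\alpha;\ c(\alpha)=1\}$ is a subgroup containing the elementary automorphisms of degree less than $k$. The last assertion follows from Corollary 1.2. ∎

If $\varphi(u)\ne0$, then $c(\sigma(n,1,u))=1\otimes[u]$ is non-trivial. Since $k$ can be arbitrarily large, we obtain the following.

**Corollary 4.2.** *In cases (A), (B), (C), the group $\operatorname{Aut}A(n)$ is not generated by automorphisms of bounded degree. In particular it is not finitely generated, even when $K$ is finite.*

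## 5. Wild Automorphisms

In this section we prove the main theorem. On a tame automorphism over a ring, the crossed homomorphism $c$ involves only cosets defined over that ring. We exhibit automorphisms for which it involves another coset.

Let $R$ be an integral domain with fraction field $K$, and let $r\in R$ be a non-zero non-unit. Let $A_R(n)$ be the free $R$-algebra of our variety. It is a free $R$-module, with a basis of monomials in case (A), of rooted trees in case (B), and of Hall words in case (C). So $A_R(n)\subset A(n)$, and $G_R=\operatorname{Aut}A_R(n)$ is a subgroup of $G$. Its tame subgroup is generated by $GL_n(R)$ and the $\sigma(i,1,f)$ with $f\in A_R(n)$.

We call a coset in $G/P$ *integral* if it meets $G_R$. The set of integral cosets is invariant under $G_R$. Put
$$
\gamma=\sigma(1,r,x_2x_n)\in G .
$$

**Lemma 5.1.** *The coset $\gamma P$ is not integral.*

*Proof.* Suppose that $\alpha\in G_R\cap\gamma P$. Then $\alpha(C)=\gamma(C)$. The linear part of $\alpha$ lies in $GL_n(R)$ and preserves the $K$-span of $x_1,\dots,x_{n-1}$. Hence some $R$-linear combination $w$ of $\alpha(x_1),\dots,\alpha(x_{n-1})$ has linear part $x_1$.

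We have $w\in A_R(n)$, and $w=\gamma(v)$ for some $v\in C$. The linear part of $v$ must be $r^{-1}x_1$. Therefore the quadratic part of $w$ is $r^{-1}x_2x_n$ plus an element of $C$. This gives $r^{-1}\in R$, a contradiction. ∎

For $u\in A_R(n-1)$ we define
$$
\beta_u=\gamma\,\sigma(n,1,ru)\,\gamma^{-1},\qquad U=\gamma(u)=u(rx_1+x_2x_n,x_2,\dots,x_{n-1}).
$$
Since $\gamma^{-1}(x_1)=r^{-1}(x_1-x_2x_n)$, we have
$$
\beta_u(x_1)=x_1-x_2U,\qquad\beta_u(x_n)=x_n+rU,\qquad\beta_u(x_i)=x_i\quad(1<i<n).\tag{5.1}
$$
The inverse of $\beta_u$ is $\beta_{-u}$. Hence $\beta_u\in G_R$.

**Theorem 5.2.** *Let $R$ be an integral domain which is not a field. In each of the cases (A), (B), (C), the algebra $A_R(n)$ has wild automorphisms.*

*More precisely, let $\varphi$ be a witness of degree $k$ on $A(n-1)$, and let $u\in A_R(n-1)$ satisfy $\varphi(u)\ne0$. Then $\beta_u$ does not belong to the subgroup of $G_R$ generated by the tame automorphisms and all automorphisms of degree less than $k$. Such pairs $(\varphi,u)$ exist for arbitrarily large $k$.*

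*Proof.* The last assertion follows from Theorems 2.4 and 3.1, since $A_R(n-1)$ spans $A(n-1)$.

Let $N_R\subset N$ be the free product of the factors indexed by integral cosets. It is invariant under $G_R$, so
$$
H=\{\alpha\in G_R;\ c(\alpha)\in N_R\}
$$
is a subgroup. Permutations of the generators lie in $G_R$. By Theorem 4.1, $H$ therefore contains the elementary automorphisms over $R$. It also contains all elements of $G_R$ of degree less than $k$, and in particular $GL_n(R)$.

On the other hand $\deg\gamma=2<k$, so $c(\gamma)=1$. Hence
$$
c(\beta_u)=\gamma\otimes r[u].\tag{5.2}
$$
This is a non-trivial element of $Q_{\gamma P}$. By Lemma 5.1 it does not lie in $N_R$. Consequently $\beta_u\notin H$. ∎

**Example 5.3.** Let $p$ be an odd prime. In the free Lie algebra of rank four over $\mathbb F_p[t]$, put
$$
w=tx_1+[x_2,x_4],\qquad U=[(\operatorname{ad}w)^{p-2}x_2,\,x_3].
$$
By Theorems 3.1 and 5.2, the automorphism
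$$
(x_1,x_2,x_3,x_4)\longmapsto(x_1-[x_2,U],\ x_2,\ x_3,\ x_4+tU)
$$
is wild. The same formula gives a wild automorphism over $\mathbb Z[t]$, because reduction modulo $p$ preserves tameness.

Each $\beta_u$ becomes tame when one generator $x_{n+1}$ is added, by the argument of [Sm]. Indeed, let $\delta$ be the tame automorphism
$$
x_1\mapsto x_1-x_2x_{n+1},\qquad x_n\mapsto x_n+rx_{n+1},
$$
and let $\eta=\sigma(n+1,1,U)$. The automorphism $\delta$ fixes $rx_1+x_2x_n$, and hence $U$. It follows that $\eta\delta\eta^{-1}\delta^{-1}$ is the extension of $\beta_u$ fixing $x_{n+1}$.

## 6. Free Product Quotients

In this last section we turn $c$ into a homomorphism on the group $\Gamma\subset G_R$ of IA-automorphisms. It shows that the tame elements of $\Gamma$ are far from generating it, even as a normal subgroup.

**Theorem 6.1.** *Under the hypotheses of Theorem 5.2, the group $\Gamma$ has a homomorphism onto a free product of infinitely many non-trivial groups which is trivial on all tame elements of $\Gamma$.*

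*Proof.* We may take $u$ homogeneous of degree $k$, so that $\beta_u\in\Gamma$. Let $\Omega$ be the set of $\Gamma$-orbits of non-integral cosets in $G/P$. For each $\omega\in\Omega$ choose $g_\omega\in G$ with $g_\omega P\in\omega$, and a copy $K_\omega$ of the additive group of $K$. We define a homomorphism
$$
\varepsilon:N\longrightarrow\mathop{\ast}_{\omega\in\Omega}K_\omega
$$
to be trivial on $N_R$, and by
$$
\varepsilon(\alpha g_\omega\otimes[v])=\varphi(v)\in K_\omega,\qquad\alpha\in\Gamma,
$$
on the other factors.

This is well defined. Indeed, if $\alpha g_\omega P=\alpha'g_\omega P$, then $\psi=g_\omega^{-1}\alpha^{-1}\alpha'g_\omega$ is an IA-automorphism belonging to $P$. Hence $a_\psi=1$, and $\varphi(\psi\cdot[v])=\varphi(v)$ by (1.4).

By construction $\varepsilon$ is $\Gamma$-invariant. Therefore $\varepsilon\circ c$ restricts to a homomorphism on $\Gamma$. It is trivial on $\Gamma\cap H$, which contains the tame elements of $\Gamma$.

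To a coset $gP$ we attach the hyperplane of $A(n)_1$ formed by the linear parts of the elements of $g(C)$. It depends only on the $\Gamma$-orbit of the coset. For $a\in R$ put $\ell_a=\sigma(1,1,ax_n)\in GL_n(R)$. The coset $\ell_a\gamma P$ is not integral, and its hyperplane is spanned by $x_1+ax_n,x_2,\dots,x_{n-1}$. So these cosets lie in distinct orbits $\omega(a)$, and we may take $g_{\omega(a)}=\ell_a\gamma$. Since $c(\ell_a)=1$, formula (5.2) gives
$$
\varepsilon\bigl(c(\ell_a\beta_u\ell_a^{-1})\bigr)=r\varphi(u)\ne0\qquad\text{in }K_{\omega(a)} .
$$

The ring $R$ is infinite, because it is a domain but not a field. Thus the image of $\Gamma$ meets infinitely many of the factors $K_\omega$ non-trivially. By the Kurosh subgroup theorem, it is a free product of infinitely many non-trivial groups. ∎
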